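# Faddeev's quantum dilogarithm at the golden ratio and the $H_3$ Zamolodchikov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Yagi used quiver mutations to construct three unitary solutions of the tetrahedron equation, which is the Zamolodchikov equation of type $A_3$. Later work reached type $B_3/C_3$. We treat the remaining irreducible type, $H_3$, where the exchange matrices are irrational. When the Planck constant is the golden ratio, the Sun–Yagi operators extend to explicit unitary solutions of the $H_3$ equation. This follows from a coherence theorem that contains all three Sun–Yagi solutions and covers every irreducible finite Coxeter group of rank at least three. We also prove a seven-term identity for Faddeev's function $\Phi_b$, valid exactly when $b^2$ is the golden ratio or its inverse.

## 1. Introduction

### Known results

By a theorem of Tits, the relations among braid moves on reduced words in a Coxeter group are generated, up to trivial ones, by one cycle for each finite parabolic subgroup of rank three (see [EW]). The irreducible cases give three operator equations: the tetrahedron equation ($A_3$), the 3D reflection equation ($B_3/C_3$), and the $H_3$ equation.

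Sun and Yagi [SY] attached triangle, square and butterfly quivers to words in type $A$. They proved that the unitary Fock–Goncharov intertwiner [FG2] of a braid move solves the tetrahedron equation for every $\hbar>0$. Versions with spectral parameters were found in [IKT1, IKT2, IKSTY]. The 3D reflection equation was solved for the triangle (Fock–Goncharov) quiver in [IKT1] and for the symmetric butterfly quiver in [IK].

For Weyl groups, Ip [Ip] proved that the quantum cluster transformation between two reduced words is independent of the chosen braid moves. De Commer, Janssens and Malfait [DJM] set up an analytic framework for words over any real Cartan matrix, and obtained the required intertwiners in the classical types.

All these solutions are crystallographic. The $H_3$ equation is formulated in [Ku, Ch. 9]. There are piecewise-linear transition maps in non-crystallographic types [BBO]. One can also unfold $H_3$ into $D_6$ [Lu], but this doubles every variable and replaces $R$ by $R\otimes R$. To my knowledge, no quantum dilogarithm solution $R$ of the tetrahedron equation was known to extend, as it stands, to a solution of the $H_3$ equation.

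### New results

Put $\tau=(1+\sqrt5)/2$. Let $(W,I)$ be a Coxeter system of finite rank with $m_{ij}\in\{2,3,4,5,\infty\}$ for $i\ne j$. Call positive numbers $(b_i)_{i\in I}$ *admissible* if

$$b_i=b_j\ \ (m_{ij}=3),\qquad b_i/b_j=2^{\pm1/2}\ \ (m_{ij}=4),\qquad b_i=b_j=\sqrt\tau\ \ (m_{ij}=5).$$

Every irreducible finite Coxeter group of rank at least three, including $H_3$ and $H_4$, has admissible parameters.

A *double word* is a word in positive letters $i$ and negative letters $\bar i$, with $i\in I$. A *move* is either a braid move on consecutive letters of one sign, or a swap of two adjacent letters of opposite signs. Section 4 attaches a Hilbert space to each double word and an explicit unitary to each move.

**Theorem 1.** *Let the parameters be admissible, and let $d$ be a double word whose positive and negative subwords are reduced. Then any two sequences of moves from $d$ to a double word $d'$ give the same unitary operator.*

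In type $A$, the substitutions $i\mapsto i$, $i\mapsto(i{+}1)\,\bar i$ and $i\mapsto i\,\bar i$ give the triangle, square and butterfly solutions of [SY], for every $\hbar=b^2$. The new case of Theorem 1 is that in which some $m_{ij}=5$.

The triangle case gives the following explicit solution. On $L^2(\mathbb R^m)$ put $p_k=\frac1{2\pi\mathrm i}\partial/\partial s_k$ and

$$X_l^\pm=p_{l+2}-p_l\pm\tfrac12\big(s_l-2\cos(\pi/m)\,s_{l+1}+s_{l+2}\big),$$

$$K_l=\frac{\Phi_b(X_l^+)}{\Phi_b(X_l^-)},\qquad K_{1,3}=\frac{\Phi_b(X_1^++X_3^+)}{\Phi_b(X_1^-+X_3^-)}.$$

With $m=3$ and $m=5$ respectively, define

$$(Rf)(s)=(K_1f)(s_2-s_1,\ s_3+s_1,\ s_1),$$

$$(Yf)(s)=(K_1^{-1}K_2^{-1}K_3K_{1,3}K_2K_1f)(s_2-\tau s_1,\ s_3-\tau^{-1}s_1,\ s_4+\tau^{-1}s_1,\ s_5+\tau s_1,\ s_1).$$

The operator $R$ is the Sun–Yagi triangle operator after a linear change of variables. Let $\sigma$ exchange two variables. Write $\sigma_k,R_k,Y_k$ for these operators acting on consecutive variables, starting with the $k$th.

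**Corollary 2.** *For $b^2=\tau$, the unitaries $R$ and $Y$ are involutions and satisfy the $H_3$ equation on $L^2(\mathbb R^{15})$:*

$$\begin{aligned}
&\sigma_5Y_6R_4R_{10}\,\sigma_3\sigma_6\sigma_9\sigma_{12}\,R_7R_{13}Y_9\,\sigma_8\sigma_{13}\,Y_4R_2R_8\\
&\qquad\cdot\sigma_1\sigma_4\sigma_7\sigma_{10}\,R_5R_{11}Y_7\,\sigma_6\sigma_{11}\,Y_2R_6\,\sigma_5\sigma_8\,R_9Y_{11}\\
={}&Y_1R_5\,\sigma_7\sigma_{10}\,R_8Y_{10}\,\sigma_4\sigma_9\,Y_5R_3R_9\,\sigma_5\sigma_8\sigma_{11}\sigma_{14}\\
&\qquad\cdot R_6R_{12}Y_8\,\sigma_2\sigma_7\,Y_3R_1R_7\,\sigma_3\sigma_6\sigma_9\sigma_{12}\,R_4R_{10}Y_6\sigma_{10}.
\end{aligned}$$

The next theorem shows that the golden ratio is already forced by the basic dilogarithm identity of type $H_2$.

**Theorem 3.** *Let $b>0$, and let $A,B$ be self-adjoint operators with $[A,B]=\tau/2\pi\mathrm i$ in Weyl form. Then*

$$\Phi_b(A)\Phi_b(B)=\Phi_b(B)\,\Phi_b(A+\tau B)\,\Phi_b(\tau A+\tau B)\,\Phi_b(\tau A+B)\,\Phi_b(A)\tag{1}$$

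*if and only if $b^2=\tau^{\pm1}$.*

We do not claim that the $H_3$ equation has no solutions of another form for other values of $b$.

### Method

The function $\Phi_b$ satisfies two difference equations, with steps $b$ and $b^{-1}$. For $b^2=\tau$ these steps are in the ratio $\tau:1$ of the two arrow weights in quivers of type $H$. Thus Faddeev's modular duality [Fa] takes the place of the doubling of variables in the unfolding.

The proof in [SY] uses periodicity theorems for integer exchange matrices, which do not apply here. Instead we show that braid moves preserve certain sums of quadratic forms (Section 5), and that this forces every loop of moves to be trivial (Section 6). The use of form sums for Chevalley generators follows [DSSV, DJM], which build on [Wo].

## 2. A splitting rule

Faddeev's function is the meromorphic continuation of

$$\Phi_b(z)=\exp\int_{\mathbb R+\mathrm i0}\frac{e^{-2\mathrm izw}}{4\sinh(bw)\sinh(w/b)}\,\frac{dw}{w}.$$

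We use the following standard facts for $b>0$; see [FKV] and [AK, App. A].

* **(F1)** $\Phi_b=\Phi_{1/b}$ and $\overline{\Phi_b(z)}\,\Phi_b(\bar z)=1$. The poles are $\mathrm i(m+\frac12)b+\mathrm i(n+\frac12)b^{-1}$ for integers $m,n\ge0$. The zeros are their negatives.
* **(F2)** $\Phi_b(z-\mathrm i\beta/2)=(1+e^{2\pi\beta z})\Phi_b(z+\mathrm i\beta/2)$ for $\beta=b^{\pm1}$.
* **(F3)** $\Phi_b(z)\Phi_b(-z)=\Phi_b(0)^2e^{\pi\mathrm iz^2}$. Also $\Phi_b(z)\to1$ as $\operatorname{Re}z\to-\infty$, uniformly in horizontal strips.
* **(F4)** If $[P,Q]=1/2\pi\mathrm i$, then $\Phi_b(P)\Phi_b(Q)=\Phi_b(Q)\Phi_b(P+Q)\Phi_b(P)$.

All commutation relations are meant in Weyl form.

Let $V$ be a finite-dimensional real vector space with a skew form $\omega$. Let $v\mapsto x(v)$ be a linear family of self-adjoint operators with $[x(v),x(w)]=\omega(v,w)/2\pi\mathrm i$. Fix $\lambda>0$. For a finite list $S$ of vectors, put

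$$q_S(f)=\sum_{w\in S}\|e^{\pi\lambda x(w)}f\|^2\in[0,\infty],$$

where a term is $\infty$ if $f$ is outside its domain. For a unitary $U$, write $U:S\to S'$ if $q_{S'}(Uf)=q_S(f)$ for all $f$. Such relations can be composed and inverted. For a fixed $U$ they can also be added, by concatenating lists.

**Lemma 4.** *Let $z,w\in V$ and suppose $\lambda r\in\{b,b^{-1}\}$. Then $\Phi_b(x(z))$ acts by*

$$\begin{array}{ll}
\{w\}\to\{w\}&\text{if }\omega(z,w)=0,\\
\{w\}\to\{w,\,w+rz\}&\text{if }\omega(z,w)=r,\\
\{w,\,w+rz\}\to\{w\}&\text{if }\omega(z,w)=-r.
\end{array}$$

*Proof.* The first rule is clear. For the third, put $\beta=\lambda r$, $Q=x(z)$ and $P=x(w)/r$. By the Stone–von Neumann theorem we may take $Q=t$ and $P=\frac1{2\pi\mathrm i}\frac d{dt}$ on $L^2(\mathbb R)$. With $\gamma(t)=e^{\pi\mathrm it^2}$ we have $P+Q=\gamma^{-1}P\gamma$. So we must prove

$$\|e^{\pi\beta P}\Phi_bf\|^2=\|e^{\pi\beta P}f\|^2+\|e^{\pi\beta P}\gamma f\|^2.\tag{2}$$

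By the Paley–Wiener theorem, the domain of $e^{\pi\beta P}$ consists of the upper boundary values of the Hardy space $H^2$ of the strip $-\beta/2<\operatorname{Im}t<0$. The operator gives the lower boundary value.

By (F1), $\Phi_b$ has no zeros or poles on the closed strip. By (F3), the ratio $|\Phi_b|/(1+|\gamma|)$ is therefore bounded above and below there by positive constants. Holomorphic extensions are determined by their boundary values, so $\Phi_bf\in H^2$ if and only if both $f$ and $\gamma f$ lie in $H^2$. For real $t$, (F1) and (F2) give

$$|\Phi_b(t-\mathrm i\beta/2)|^2=1+e^{2\pi\beta t}=1+|\gamma(t-\mathrm i\beta/2)|^2.$$

This proves (2).

Complex conjugation sends $(P,Q,\Phi_b(Q))$ to $(-P,Q,\Phi_b(Q)^{-1})$. It turns the third rule into the second. ∎

For $b^2=\tau$ and $\lambda=\tau^{-1/2}$, both $r=1$ and $r=\tau$ are allowed in Lemma 4.

## 3. Proof of Theorem 3

We may assume that the pair $A,B$ is irreducible. Write $\Phi=\Phi_b$.

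**Sufficiency.** Let $b^2=\tau$ and $\lambda=\tau^{-1/2}$. Regard $A,B$ as a basis of a plane with $\omega(A,B)=\tau$. Define $w_1,w_2$ by

$$\omega(A,w_1)=\omega(B,w_2)=1,\qquad\omega(A,w_2)=\omega(B,w_1)=0.$$

Apply the five factors on the right of (1) to $\{w_j\}$, rightmost first. The table gives the pairings of $z$ with the entries of the current list, and then the new list with $w_j$ subtracted from each entry. Only $\tau^2=\tau+1$ is used.

| $z$ | pairings | list from $w_1$ | pairings | list from $w_2$ |
|---|---|---|---|---|
| $A$ | $1$ | $0,\ A$ | $0$ | $0$ |
| $\tau A+B$ | $\tau,0$ | $0,\ \tau^2A+\tau B,\ A$ | $1$ | $0,\ \tau A+B$ |
| $\tau A+\tau B$ | $\tau,-1,-1$ | $0,\ \tau^2A+\tau^2B,\ A$ | $\tau,0$ | $0,\ \tau^2A+\tau^2B,\ \tau A+B$ |
| $A+\tau B$ | $1,-\tau,-\tau$ | $0,\ A+\tau B,\ A$ | $\tau,-1,-1$ | $0,\ \tau A+\tau^2B,\ \tau A+B$ |
| $B$ | $0,-\tau,-\tau$ | $0,\ A$ | $1,-\tau,-\tau$ | $0,\ B,\ \tau A+B$ |

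The left side of (1) also gives $w_1+\{0,A\}$ and $w_2+\{0,B,\tau A+B\}$.

A positive self-adjoint operator is determined by its closed quadratic form. Hence $\mathrm{LHS}^{-1}\mathrm{RHS}$ commutes with $x(w_1)$ and $x(w_2)$, and is a scalar by irreducibility. The pair $(A-t,B-t)$ is unitarily equivalent to $(A,B)$. After this substitution all seven factors tend strongly to $1$ as $t\to\infty$. So the scalar is $1$.

**Necessity.** Assume (1), and take $b\le1$ by (F1). Write $A=\tau P$, $B=Q$ and $\beta=\tau b$.

The residue at $w=\pi\mathrm ib$ in the defining integral gives the behaviour as $y\to-\infty$:

$$\Phi(y)-1\sim\kappa e^{2\pi by}\quad(b<1),\qquad\Phi(y)-1\sim\kappa ye^{2\pi y}\quad(b=1),$$

with $\kappa\ne0$. Put $\delta(t)=\Phi(-t)-1$. As $t\to\infty$,

$$\frac{\Phi(y-t)-1}{\delta(t)}\to e^{2\pi by},\qquad\frac{\Phi(y-\tau t)-1}{\delta(t)}\to0.$$

Both quotients are bounded by $Ce^{C|y|}$, uniformly for large $t$.

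Replace $A$ by $A-t$ in (1), subtract $\Phi(B)$, and divide by $\delta(t)$. Apply the result to a Gaussian $f$, and pair it with a vector $g$ whose Fourier transform has compact support. On the right use

$$U_1\cdots U_4-1=\sum_jU_1\cdots U_{j-1}(U_j-1),$$

where each $U_j$ tends strongly to $1$. Dominated convergence gives

$$\langle\Phi(Q)f,\ e^{2\pi\beta P}g\rangle=\langle\Phi(Q)(e^{2\pi\beta P}+e^{2\pi\beta(P+Q)})f,\ g\rangle.$$

These vectors $g$ form a core for $e^{2\pi\beta P}$, so $\Phi f$ lies in its domain. This operator shifts the argument by $-\mathrm i\beta$. Cancelling the Gaussian, we obtain the meromorphic identity

$$\Phi(z-\mathrm i\beta/2)=(1+e^{2\pi\beta z})\,\Phi(z+\mathrm i\beta/2).$$

Take $z=\mathrm i/(2\beta)$. Then $\Phi$ has a zero at $\mathrm i(\beta^{-1}-\beta)/2$ or a pole at $\mathrm i(\beta^{-1}+\beta)/2$. The first is impossible, because $\beta-\beta^{-1}\le1<b+b^{-1}$. So there are integers $m,n\ge0$ with

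$$(\tau-2m-1)\,b^2=2n+1-\tau^{-1}.$$

The right side is positive, so $m=0$ and $b^2=(2n+1)\tau-1$. Since $b\le1$, we get $n=0$ and $b^2=\tau^{-1}$. ∎

## 4. The operators attached to moves

### Hilbert spaces

Put $g_{ii}=1$, and $g_{ij}=-\cos(\pi/m_{ij})$ and $c_{ij}=-2g_{ij}$ for $i\ne j$.

Let $d$ be a double word whose $k$th letter has colour $i_k\in I$ and sign $\epsilon_k$. Let $V_d$ have a basis consisting of a vector $e_k$ for each letter and a vector $u_i$ for each $i\in I$. Define a skew form by

$$\omega(e_k,e_l)=\epsilon_kg_{i_ki_l}\quad(k<l),\qquad\omega(e_k,u_j)=\epsilon_kg_{i_kj},\qquad\omega(u_i,u_j)=0.$$

On $\mathcal H_d=L^2(V_d)$, with variable $s$, put $p(v)=\frac1{2\pi\mathrm i}\partial_v$ and

$$x(v)=p(v)+\tfrac12\omega(s,v),\qquad\tilde x(v)=p(v)-\tfrac12\omega(s,v),\qquad K_b(z)=\frac{\Phi_b(x(z))}{\Phi_b(\tilde x(z))}.$$

The families $x$ and $\tilde x$ commute with each other. Their own commutators are given by $\omega$ and $-\omega$. Hence $K_b(z)$ obeys the three rules of Lemma 4, both for the forms built from $x$ and for those built from $\tilde x$.

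For a volume-preserving linear isomorphism $M$, write $M^*f=f\circ M$. By (F4) and (F3),

$$K_b(v)K_b(w)=K_b(w)K_b(v+w)K_b(v)\quad\text{if }\omega(v,w)=1,\tag{3}$$

$$K_b(z)K_b(-z)=L_z^*,\qquad L_z(s)=s+\omega(s,z)z.\tag{4}$$

### Blocks

A *positive block* is a string of consecutive positive letters. Within a block, let $l^+$ be the next position having the colour of $l$. When it exists, put $y_l=e_{l^+}-e_l$. Then

$$\omega(y_l,e_k)=\begin{cases}-1,&k\in\{l,l^+\},\\ c_{i_li_k},&l<k<l^+,\\0,&\text{otherwise},\end{cases}\qquad\omega(y_l,u_j)=0.\tag{5}$$

### Moves

To a move $d\to d'$ we attach an isometry $M:V_{d'}\to V_d$ and a unitary $\Gamma$ on $\mathcal H_d$. The operator of the move is

$$M^*\Gamma:\mathcal H_d\to\mathcal H_{d'}.$$

Basis vectors not mentioned below are fixed by $M$.

**Swaps.** For $\bar i\,j\to j\,\bar i$ at positions $k,k+1$, let $M$ exchange the two basis vectors. Put $\Gamma=K_{b_i}(e_{k+1}-e_k)$ if $i=j$, and $\Gamma=1$ otherwise. The opposite swap is given the inverse operator.

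**Positive braid moves.** For $iji\cdots\to jij\cdots$ of length $m=m_{ij}$, number the positions involved $1,\dots,m$. Put $A=e_3-e_1$, $B=e_4-e_2$ and $C=e_5-e_3$, as far as these exist. Set

$$Me'_1=e_2+\rho,\qquad Me'_{k+1}=e_k\quad(1\le k<m),$$

with $\rho$ and $\Gamma$ as follows.

| $m$ | $\rho$ | $\Gamma$ |
|---|---|---|
| 2 | $0$ | $1$ |
| 3 | $A$ | $K(A)$ |
| 4 | $\sqrt2A+B$ | $K(A)^{-1}K(B)K(A)$ |
| 5 | $\tau A+\tau B+C$ | $K(A)^{-1}K(B)^{-1}K(C)K(A+C)K(B)K(A)$ |

Here $K(B)$ has parameter $b_j$, and the other factors have parameter $b_i$.

By (5), the numbers $\omega(\rho,e_k)$ for $1\le k<m$ are the first $m-1$ entries of $(-c_{ij},1,0,0)$. Also $\rho$ is orthogonal to all basis vectors outside the move. It follows that $M$ is an isometry.

**Negative braid moves.** Let $\bar d$ be $d$ with all signs reversed; this negates $\omega$. Define $\Pi:\mathcal H_{\bar d}\to\mathcal H_d$ by $\Pi f(s)=f(-s)$. A negative braid move is given the $\Pi$-conjugate of the operator of the corresponding positive move.

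Conjugation by $\Pi$ sends $K(z)$ to $K(-z)^{-1}$. It therefore also sends swap operators to swap operators.

### Comparison with Sun–Yagi

This subsection identifies the operators and is not used in the proof of Theorem 1.

Suppose colour $i$ occurs at positions $k_1<\dots<k_r$. Call

$$e_{k_1},\quad e_{k_2}-e_{k_1},\quad\dots,\quad u_i-e_{k_r}$$

the *chambers* of row $i$; if $r=0$, the only chamber is $u_i$. The chambers form a basis. Regard $\omega(c,c')$ as the weight of an arrow $c\to c'$.

In the coordinates $a_c$ of this basis, $\omega$ is the sum over all letters of

$$\epsilon_k\Big(a_L\wedge a_R+\sum_{j\ne i_k}\cos(\pi/m_{i_kj})\,(a_R-a_L)\wedge a_j\Big).\tag{6}$$

Here $L,R$ are the chambers to the left and right of the letter, and $a_j$ belongs to the chamber of row $j$ at that position. One checks this by evaluating on the $e_k$ and $u_j$. Formula (6) is the amalgamation rule of [FG1], with real weights.

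To recover the notation of [SY], put $\hbar=b^2$ and $\varepsilon_{cc'}=\omega(c',c)$, and multiply our chamber coordinates by $-\pi b$. Then $\hat x_c=2\pi b\,x(c)$, likewise for $\tilde x$, and $\Phi^\hbar(2\pi bz)=\Phi_b(z)^{-1}$. Their mutation operator becomes

$$\mathbf K_{\mu_c}^{-1}=M_\pm^*K(\pm c)^{\pm1},\qquad M_\pm:\ c\mapsto-c,\quad c'\mapsto c'+[\pm\omega(c,c')]_+c.$$

Thus a swap of equal colours and a cubic braid move are each one mutation. The quintic move consists of six mutations, at the vertices initially named $A,B,C,A,B,C$, with signs $+,+,+,+,-,-$. Indeed, the inner chambers evolve as

$$\begin{aligned}(A,B,C)&\to(-A,B,A{+}C)\to(-A,-B,A{+}C)\to(C,-B,-A{-}C)\\&\to(-C,-B,-A)\to(-C{-}\tau B,B,-A)\to(-\rho,B,A).\end{aligned}$$

The terms $e_1,e_2,-e_4,-e_5$ in the four adjacent chambers become $e_1,e_2+\rho,-e_4,-e_3$, in agreement with $M$.

Now take type $A$, with spare nodes at both ends of the diagram, and substitute

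$$i\mapsto i\ \ (\text{triangle}),\qquad i\mapsto(i{+}1)\,\bar i\ \ (\text{square}),\qquad i\mapsto i\,\bar i\ \ (\text{butterfly}).$$

In each case the crossing rule of [SY] equals the contribution from (6) plus $\theta_{\rm left}-\theta_{\rm right}$. Here $\theta=\frac12\sum_ja_j\wedge a_{j+1}$ is evaluated on the vertical slices before and after the crossing. These corrections telescope. They change only arrows between boundary chambers, so they do not affect the mutation operators.

A braid move on substituted words is performed by sorting the signs, braiding each sign, and unsorting. For the triangle and butterfly this is the mutation sequence of [SY]. For the square it is $3_2,1_2,2_2,3_2$ in their labels. Two pentagon relations convert this to their sequence $2_2,3_2,1_2,2_2$, with the corresponding relabelling.

## 5. Operators preserved by braid moves

Fix a positive block and a colour $i$ occurring in it. Let $S_i$ be the list of all $e_k$ in the block with $i_k=i$.

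For such a position $k$, define a unitary $\Omega_k$ as follows, using only positions $l$ of colour $i$ and the parameter $b_i$:

1. Apply $K(y_l)$ for $l\ge k$, in decreasing order of $l$.
2. Then apply $K(-y_l)^{-1}$ for $l<k$, in increasing order of $l$.

By (5) and Lemma 4, each factor merges an end of the list into its neighbour and fixes the other entries. Hence $\Omega_k:S_i\to\{e_k\}$, for both $\lambda=b_i$ and $\lambda=b_i^{-1}$. Put

$$h_i=\Omega_k^{-1}x(e_k)\Omega_k,\qquad\tilde h_i=\Omega_k^{-1}\tilde x(e_k)\Omega_k.\tag{7}$$

Then $\|e^{\pi\lambda h_i}f\|^2=q_{S_i}(f)$. So $h_i$ is independent of $k$, and it is determined by $q_{S_i}$ for either value of $\lambda$. The same holds for $\tilde h_i$.

**Lemma 5.** *The operator of a braid move inside a positive block intertwines the operators $h_i,\tilde h_i$ of the old block with those of the new block, for every colour $i$ in the block.*

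*Proof.* For each colour, it suffices to show $\Gamma:S_i\to MS_i'$ for one value $\lambda\in\{b_i^{\pm1}\}$. By (5), vectors outside the move are unaffected. So we need only follow the two lists inside the move. We subtract $e_1$ from the entries of the first and $e_2$ from those of the second.

For $m=2$ there is nothing to check. For $m=3$, the operator $K(A)$ gives $\{0,A\}\to\{0\}$ and $\{0\}\to\{0,A\}$.

For $m=4$, let $i,j$ be the first and second colours. The three factors give

$$\{0,A\}\to\{0\}\to\{0\}\to\{0,A\},$$

$$\{0,B\}\to\{0,\sqrt2A,B\}\to\{0,\sqrt2A,\rho\}\to\{0,\rho\}.$$

In the second line we choose $\lambda\in\{b_j^{\pm1}\}$ with $\sqrt2\lambda\in\{b_i^{\pm1}\}$. Admissibility makes this possible.

For $m=5$, take $\lambda=\tau^{-1/2}$. The pairings below are those of the argument of $K$ with the entries of the preceding list, computed from (5).

| factor | pairings | first list | pairings | second list |
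|---|---|---|---|---|
| start | | $0,\ A,\ A+C$ | | $0,\ B$ |
| $K(A)$ | $-1,-1,0$ | $0,\ A+C$ | $\tau,0$ | $0,\ \tau A,\ B$ |
| $K(B)$ | $0,0$ | $0,\ A+C$ | $-1,\tau,-1$ | $0,\ \tau A,\ \tau A+\tau B$ |
| $K(A+C)$ | $-1,-1$ | $0$ | $\tau,0,0$ | $0,\ \tau A+\tau C,\ \tau A,\ \tau A+\tau B$ |
| $K(C)$ | $0$ | $0$ | $0,-\tau,-\tau,1$ | $0,\ \tau A,\ \tau A+\tau B,\ \rho$ |
| $K(B)^{-1}$ | $0$ | $0$ | $-1,\tau,\tau,0$ | $0,\ B,\ \tau A,\ \rho$ |
| $K(A)^{-1}$ | $-1$ | $0,\ A$ | $\tau,0,\tau,0$ | $0,\ B,\ \rho$ |

In every case the final lists consist of the vectors $Me'_k$ with $k$ even and with $k$ odd, respectively. ∎

**Lemma 6.** *Moving a negative letter through a whole positive block by swaps commutes with braid moves inside the block. The same holds with the signs reversed.*

*Proof.* Identify the spaces of words related by swaps using the maps $M$, so that each basis vector follows its letter. Let the negative letter have colour $i$ and basis vector $v$. If $i$ does not occur in the block, the claim is immediate.

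Otherwise let $i$ occur at $k_1<\dots<k_r$. Moving the letter from left to right gives

$$T=K(e_{k_r}-v)\cdots K(e_{k_1}-v).$$

By (5), $\omega(e_l-v,y_l)=1$. So (3) gives

$$K(e_{l^+}-v)\,K(e_l-v)=K(y_l)^{-1}K(e_l-v)\,K(y_l).$$

Moreover $K(y_l)$ commutes with $K(e_n-v)$ for $n<l$, and with $x(v)$ and $\tilde x(v)$. By induction,

$$T=\Omega_{k_1}^{-1}K(e_{k_1}-v)\,\Omega_{k_1}=\Phi_{b_i}\big(h_i-x(v)\big)\,\Phi_{b_i}\big(\tilde h_i-\tilde x(v)\big)^{-1}.$$

Each difference here is the self-adjoint linear combination of a Weyl pair. A braid move intertwines $h_i,\tilde h_i$ by Lemma 5, and it intertwines $x(v),\tilde x(v)$ by (5). Hence it intertwines $T$.

Conjugation by $\Pi$ gives the statement with reversed signs. ∎

## 6. Rigidity

**Proposition 7.** *If a positive block is a reduced word, then every closed sequence of braid moves inside it gives the identity operator.*

Let $U$ be the operator of the loop. We will use unitaries commuting with $U$ to send an arbitrary vector to large momentum. There $U$ acts asymptotically as a linear change of variables, which we show is trivial.

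### Concentrated sequences

Let $V=V_d$. Say that unit vectors $f_n\in L^2(V)$ *concentrate at* $\xi\in V^*$ if

$$\|e^{2\pi\mathrm i\ell/n}f_n-e^{2\pi\mathrm i\xi(v)}f_n\|\to0$$

for every operator $\ell=p(v)+\eta(s)$ with $v\in V$ and $\eta\in V^*$.

The point $\xi$ is unique. A constant sequence concentrates at $0$, and perturbations tending to zero in norm do not affect concentration. By Lévy's continuity theorem, the spectral distribution of $\ell/n$ in the state $f_n$ converges to the point mass at $\xi(v)$. In particular, $x(z)/n$ and $\tilde x(z)/n$ both tend to $\xi(z)$ in probability.

**Lemma 8.** *Suppose $f_n$ concentrates at $\xi$.*

1. *$e^{2\pi\mathrm in\eta(s)}f_n$ concentrates at $\xi+\eta$, and $M^*f_n$ concentrates at $\xi\circ M$.*
2. *If $\xi(z)\le0$, then $K(z)^{\pm1}f_n$ concentrates at $\xi$.*
3. *If $\xi(z)<0$, then $K(z)^{\pm1}f_n-f_n\to0$. If $\xi(z)>0$, then $K(z)^{\pm1}f_n-(L_z^*)^{\pm1}f_n\to0$.*

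*Proof.* Part 1 follows from the definition. The first assertion of part 3 holds because $\Phi_b$ is bounded on $\mathbb R$ and tends to $1$ at $-\infty$. The second follows from the first and (4).

For part 2, Cauchy's estimate and (F3) give $|\Phi_b'(t)|\le C(1+t_+)$ on $\mathbb R$, where $t_+=\max(t,0)$. Conjugation by $e^{2\pi\mathrm i\ell/n}$ shifts $x(z)$ by $\kappa/n$ for a real constant $\kappa$, and

$$|\Phi_b(t\pm\kappa/n)-\Phi_b(t)|\le\min\big(2,\ C'(1+t_+)/n\big).$$

Since $x(z)_+/n\to0$ in probability, we get $[e^{2\pi\mathrm i\ell/n},\Phi_b(x(z))]f_n\to0$. Thus $\Phi_b(x(z))$ preserves concentration at $\xi$. The same argument applies to its inverse and to $\tilde x(z)$. ∎

### Proof of Proposition 7

Number the positions of the block $1,\dots,N$, and let $Z$ be the span of its vectors $y_l$. By Lemma 5, $U$ commutes with all $h_i$ and $\tilde h_i$.

It also commutes with $e^{2\pi\mathrm i\eta(s)}$ whenever $\eta\in V^*$ vanishes on $Z$. Indeed, this condition says that, within the block, $\eta(e_k)$ depends only on the colour of $k$. Each $M$ preserves these values and the values on the other basis vectors. Each factor $K(z)$ has $z$ in the space $Z$ of the current word, so it commutes with $\eta(s)$.

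**Step 1: positive parameters.** For $t\in\mathbb R^N$ and each $l$ for which $l^+$ exists, put

$$\delta_l(t)=\sum_kt_k\,\omega(y_l,e_k)=-t_l-t_{l^+}+\sum_{l<k<l^+}c_{i_li_k}t_k.$$

The inequalities $\delta_l\ge0$ are those of Lusztig's cone from the theory of canonical bases.

Let $\alpha_i$ be the simple roots and $r_i$ the simple reflections of the geometric representation, so that $r_j\alpha_i=\alpha_i+c_{ij}\alpha_j$ for $i\ne j$. Since the word is reduced, the roots

$$\beta_k=r_{i_1}\cdots r_{i_{k-1}}\alpha_{i_k}$$

are positive [Hu, §5.4]. Expanding the reflections between positions $l$ and $l^+$ gives

$$\beta_l+\beta_{l^+}=\sum_{l<k<l^+}c_{i_li_k}\beta_k.$$

So the heights of the $\beta_k$ form a point $t^0\in\mathbb R_{>0}^N$ with $\delta(t^0)=0$.

The linear map $\delta$ is surjective, by triangularity. Hence $\delta(\mathbb R_{>0}^N)$ contains a neighbourhood of $0$. For small $\varepsilon>0$, consider the nonempty open set

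$$O=\{\xi\in V^*:\ 0<\xi(y_l)<\varepsilon\text{ for all }l\}.$$

Every $\xi\in O$ can then be written as

$$\xi=\eta+\sum_{k=1}^Nt_k\,\omega(\cdot,e_k),\qquad t_k>0,\quad\delta_l(t)>0,\quad\eta|_Z=0.$$

**Step 2: moving any vector to $\xi$.** Fix such a decomposition. By (7),

$$G_{n,k}:=e^{2\pi\mathrm int_kh_{i_k}}\,e^{-2\pi\mathrm int_k\tilde h_{i_k}}=\Omega_k^{-1}\,e^{2\pi\mathrm int_k\omega(s,e_k)}\,\Omega_k.$$

The unitary $G_n=e^{2\pi\mathrm in\eta(s)}G_{n,N}\cdots G_{n,1}$ commutes with $U$. We claim that $G_nf$ concentrates at $\xi$ for every unit vector $f$.

Put $\xi_k=\sum_{j\le k}t_j\,\omega(\cdot,e_j)$. Let $l$ have the colour of $k$. By (5):

* If $l\ge k$, then $\xi_{k-1}(y_l)=0$ and $\xi_k(y_l)\in\{0,-t_k\}$.
* If $l<k$, then $l^+\le k$, so $\xi_{k-1}(y_l)\ge\xi_k(y_l)=\delta_l(t)>0$.

Thus every factor $K(z)^{\pm1}$ of $\Omega_k$ satisfies both $\xi_{k-1}(z)\le0$ and $\xi_k(z)\le0$. By parts 1 and 2 of Lemma 8, $G_{n,k}$ turns concentration at $\xi_{k-1}$ into concentration at $\xi_k$. The claim follows by induction from $\xi_0=0$.

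**Step 3: conclusion.** The operator $U$ is a finite product of linear changes of variables and factors $K(z)^{\pm1}$ with $z\ne0$. Apply these factors to $G_nf$ one at a time.

At each stage the point of concentration is an invertible linear function of $\xi$. Before applying a factor $K(z)^{\pm1}$, shrink $O$ to a nonempty open set on which the value of this point at $z$ has a constant nonzero sign. By part 3 of Lemma 8, the factor can then be replaced by $1$ or $(L_z^*)^{\pm1}$, with an error tending to zero.

We obtain a nonempty open set $O'\subset O$ and a single volume-preserving linear map $M_0$ such that

$$UG_nf-M_0^*G_nf\to0\qquad\text{for all }\xi\in O'\text{ and all unit vectors }f.$$

By Step 2, $UG_nf=G_nUf$ concentrates at $\xi$. On the other hand, $M_0^*G_nf$ concentrates at $\xi\circ M_0$. So $\xi\circ M_0=\xi$ on an open set, and $M_0=1$. Finally,

$$\|Uf-f\|=\|UG_nf-G_nf\|\to0.$$

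Hence $U=1$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

### Proof of Theorem 1

Let $d^\circ$ be the word obtained from $d$ by moving all positive letters to the left, keeping the order within each sign. Let $T_d:\mathcal H_d\to\mathcal H_{d^\circ}$ be the operator of a sequence of swaps $\bar i\,j\to j\,\bar i$ that achieves this.

Any two such sequences differ by interchanges of consecutive disjoint swaps. The operators of disjoint swaps commute, because the arguments of their factors $K$, when both are present, are $\omega$-orthogonal. So $T_d$ is well defined. For any swap $d\to d'$ with operator $S$, we have $T_{d'}S=T_d$.

Now let $\mathcal B$ be the operator of a positive braid move on the middle part of $d=d_1d_2d_3$. Compute $T_d$ in three stages:

1. Sort $d_1$.
2. Move its negative letters through $d_2$, one at a time.
3. Finish the sorting.

The first and third stages involve only letters outside $d_2$, so they commute with the move by (5). The second commutes with it by Lemma 6. Therefore

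$$T_{d'}\mathcal B=\mathcal B^\circ T_d,$$

where $\mathcal B^\circ$ is the same braid move on $d^\circ$. For a negative braid move the argument is the same, except that we first sort $d_3$ and move its positive letters leftwards through $d_2$.

Thus the operator of any loop at $d$ is conjugate to that of a loop of braid moves on sorted words. On sorted words, positive and negative braid moves commute by (5). The loop therefore factors into a positive loop and a negative loop. The first is trivial by Proposition 7, and the second by Proposition 7 conjugated by $\Pi$.

So every loop gives the identity. Since every move can be reversed, any two sequences with the same endpoints give the same operator. ∎

### Proof of Corollary 2

Take $m_{12}=5$, $m_{23}=3$, $m_{13}=2$ and all $b_i=\sqrt\tau$. Let $s_k$ be the coordinate of $e_k$.

By (5), the operator of a positive braid move acts only on the variables of its own letters. In these variables $x(y_l)=X_l^+$ and $\tilde x(y_l)=X_l^-$. For $m=2,3,5$ the operators are therefore exactly $\sigma,R,Y$. They do not depend on which colour comes first, so Theorem 1 gives $R^2=Y^2=1$.

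Read from left to right, each side of the stated equation is a sequence of braid moves

$$121213212132123\ \longrightarrow\ 321231212312121.$$

These are reduced words for the longest element. Indeed, the first eight moves on the left side give $123121323121323$, which differs only by commutations from the standard reduced word $(123)^5$.

Theorem 1 equates the operators of the two sequences. Taking inverses and using $\sigma^2=R^2=Y^2=1$ gives the equation in the order written. ∎

### The butterfly and square solutions

Theorem 1 also extends the other two Sun–Yagi operators at $\hbar=\tau$.

For the butterfly, substitute $i\mapsto i\,\bar i$ in words of type $H_3$ or $H_4$.

For the square, take generators $1,2,3,4,1'$ with $m_{12}=m_{1'3}=5$, $m_{23}=m_{34}=3$, and $m_{ij}=2$ for the other pairs. Both $(1,2,3)$ and $(1',3,4)$ have type $H_3$. Substitute

$$1\mapsto1'\,\bar1,\qquad2\mapsto3\,\bar2,\qquad3\mapsto4\,\bar3.$$

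In both cases reduced words become double words whose two subwords are reduced. The cubic move is the four-mutation transformation of [SY], with additional unmutated chambers coupled to it by (6). By Theorem 1, the two sequences of braid moves in Corollary 2 give equal unitary operators.
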